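\documentclass[a4paper,11pt,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[all]{xy}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pd}{\mathbb{P}}
\newcommand{\Td}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[On the termination of flips]{On the termination of flips for
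  varieties with a reductive group action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Batyrev and Gagliardi showed that the algebraic stringy Euler number
  of a spherical variety drops at every step of the Mori program. We
  study the question behind such monotonicity statements: must the
  program stop? We prove that every sequence of flips of a projective
  klt pair $(X,\Delta)$ of any dimension is finite if a connected
  reductive group acts on $X$ with complexity at most three. The
  boundary need not be invariant, and no positivity is assumed. The
  main step is a uniform bound for Cartier indices on all equivariant
  models whose log discrepancies are at least those of $(X,\Delta)$.
  Termination follows from this bound by an argument of Shokurov and a
  recent theorem of Landi.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a normal projective variety over $\C$, and let $\Delta$ be
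an effective $\Q$-divisor such that $K_X+\Delta$ is $\Q$-Cartier. The
\emph{log discrepancy} of a prime divisor $E$ on a resolution
$p\colon W\to X$ is the rational number
\[
  A_{X,\Delta}(E)\coloneqq 1+\ord_E\bigl(K_W-p^*(K_X+\Delta)\bigr).
\]
We write $A_X(E)$ if $\Delta=0$. The pair $(X,\Delta)$ is \emph{klt} if
all its log discrepancies are positive.

\begin{definition}
  A \emph{flip} of $(X,\Delta)$ is a diagram of normal projective
  varieties
  \[
    \xymatrix{X \ar@{-->}[rr]\ar[rd]_f && X^+ \ar[ld]^{f^+}\\
      & \bar X &}
  \]
  in which $f$ and $f^+$ are small birational morphisms, $f$ is not an
  isomorphism, $-(K_X+\Delta)$ is $f$-ample, and $K_{X^+}+\Delta^+$ is
  $f^+$-ample. Here $\Delta^+$ is the birational transform of
  $\Delta$. We require neither $\Q$-factoriality nor relative Picard
  number one.
\end{definition}

A flip lowers no log discrepancy, and it raises exactly those whose
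center lies in the exceptional locus (see \cite[Lemma~3.38]{KM}).
Batyrev and Gagliardi \cite{BG} proposed to record this change by one
rational number, the algebraic stringy Euler number. They conjectured
that it is positive and strictly decreasing in the Mori program, and
they proved this for spherical varieties. The central problem to which
such invariants are relevant is the following one.

\begin{conj}
  \label{conj:term}
  There is no infinite sequence of flips starting from a projective
  klt pair.
\end{conj}

For threefolds this is a theorem of Kawamata and Shokurov
\cite{Kaw92,Sho96}. For fourfolds many cases are treated in \cite{AHK},
and a proof of the general case appears in the preprint \cite{OAI}. Ji
\cite{Ji} has settled the case of $\Q$-factorial Gorenstein terminal
varieties of dimension at most six with $\Delta=0$. In arbitrary
dimension, Hashizume \cite{Has} has proved termination when $\Delta$ or
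$K_X+\Delta$ is big, building on a bound for Cartier indices due to
Han, Qi, and Zhuang \cite{HQZ}. Shokurov \cite{Sho04} reduced
Conjecture~\ref{conj:term} to two properties of minimal log
discrepancies, lower semicontinuity and the ascending chain condition.
The first has recently been proved by Landi \cite{Lan}. The second is
open.

Group actions give another way to reach varieties of large dimension.

\begin{definition}
  Let $G$ be a connected reductive group with Borel subgroup $B$. The
  \emph{complexity} of an irreducible $G$-variety $X$ is the
  codimension of a general $B$-orbit. It equals the transcendence
  degree of $\C(X)^B$ over $\C$.
\end{definition}

The normal varieties of complexity zero are the spherical ones. Their
Mori theory is due to Reid \cite{Reid} in the toric case and to Brion
\cite{Bri} in general. Brion and Knop \cite{BK} constructed
contractions and flips in complexity at most one. A projective
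spherical variety has only finitely many small projective
modifications, so that termination is automatic for it. This finiteness
is lost in higher complexity. Indeed, the class of varieties of
complexity three contains all threefolds, all split projective bundles
over threefolds, and all equivariant modifications of such bundles. Our
main result is that termination still holds in this class.

\begin{theorem}
  \label{th:term}
  Let $(X,\Delta)$ be a projective klt pair of arbitrary dimension.
  Assume that a connected reductive group $G$ acts on $X$ with
  complexity at most three. Then every sequence of flips starting from
  $(X,\Delta)$ is finite. If $X$ is $\Q$-factorial, then every run of
  the Mori program for $(X,\Delta)$ stops.
\end{theorem}

The divisor $\Delta$ need not be invariant under $G$ or $B$, and the
extremal rays may be chosen freely. For example, the theorem applies to
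every projective klt pair of dimension $n$ whose underlying variety has
an effective action of a torus of dimension $n-3$. We deduce it from
the following bound.

\begin{theorem}
  \label{th:index}
  Let $(X,\Delta)$ and $G$ be as in Theorem~\ref{th:term}. There is an
  integer $\ell>0$ with the following property. Let $X'$ be a normal
  $\Q$-factorial projective $G$-variety which is equivariantly
  birational to $X$ and satisfies
  \[
    A_{X'}(E)\ge A_{X,\Delta}(E)
    \quad\text{for all prime divisors $E$ over $X$.}
  \]
  Then $\ell D$ is Cartier for every Weil divisor $D$ on $X'$.
\end{theorem}

The inequality holds for all models that occur in a Mori program for
$(X,\Delta)$ and for all their log flops, of which there may be
infinitely many.

The idea of the proof is as follows. Near a closed orbit, $X'$ is
controlled by an affine variety with a torus action. The GIT quotients
of this variety have dimension at most three, and we show that their
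log discrepancies are at least those of one fixed klt pair. This bounds
their Cartier indices. The remaining contribution to the Cartier index
on $X'$ comes from the normal vectors of the walls of the GIT fan. We
express these vectors through coroots and through valuations of bounded
log discrepancy, and we conclude that they lie in a finite set
independent of $X'$.

\begin{remark}
  We do not prove Conjecture~\ref{conj:term} in general, and we make no
  claim about the inequalities conjectured in \cite{BG}. The number
  that decreases in our proof is an algebraic Betti number of a
  sublevel set of the minimal log discrepancy. The preprint \cite{Lan}
  is needed only to pass from Theorem~\ref{th:index} to
  Theorem~\ref{th:term}.
\end{remark}

Section~\ref{sec:gen} contains the statements that do not involve a
group action. In Section~\ref{sec:eq}, we study the torus quotients and
prove Theorems~\ref{th:index} and~\ref{th:term}.

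\section{Log discrepancies and Cartier indices}
\label{sec:gen}

By a \emph{divisorial valuation} we mean a valuation $v=t\ord_E$ with
$t\in\Q_{>0}$. We set $A_{X,\Delta}(v)\coloneqq tA_{X,\Delta}(E)$, and
we give the trivial valuation log discrepancy zero. If $v$ has a center
on $X$ and $D$ is $\Q$-Cartier, then $v(D)$ is $t$ times the
coefficient of $E$ in the pullback of $D$. The restriction of a
divisorial valuation to a subfield containing $\C$ is divisorial or
trivial (see \cite[Lemma~4.1]{BHJ}).

For an irreducible closed subset $W\subsetneq X$, let $\mld(W)$ be the
minimum of $A_{X,\Delta}(E)$ over all prime divisors $E$ with center
$W$. A general closed point $x\in W$ satisfies
\begin{equation}
  \label{eq:mld}
  \mld(x)=\mld(W)+\dim W,
\end{equation}
see \cite[Section~2]{Amb}.

\begin{theorem}[{\cite[Theorem~1.1]{Lan}; \cite{Amb} if $\dim X\le 3$}]
  \label{th:lsc}
  Let $(X,\Delta)$ be a klt pair. The function $x\mapsto\mld(x)$ on the
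  closed points of $X$ is lower semicontinuous. In particular,
  $\mld(x)\le\dim X$.
\end{theorem}

The next proposition is a form of Shokurov's argument from
\cite{Sho04}. We include the proof in order to show that the ascending
chain condition is needed only for the given sequence.

\begin{prop}
  \label{prop:sho}
  Let $(X_0,\Delta_0)\dashrightarrow(X_1,\Delta_1)\dashrightarrow\cdots$
  be a sequence of flips of projective klt pairs. If all log
  discrepancies of all $(X_i,\Delta_i)$ have a common denominator, then
  the sequence is finite.
\end{prop}

\begin{proof}
  Assume that it is infinite. Let $\Phi_i\subseteq X_i$ and
  $\Phi_i^+\subseteq X_{i+1}$ be the exceptional loci of the $i$-th
  flip. Let $a_i$ be the smallest log discrepancy of $(X_i,\Delta_i)$
  with center in $\Phi_i$. By Theorem~\ref{th:lsc}, the numbers $a_i$
  take finitely many values. After dropping finitely many flips, we
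  therefore find $a$ and $d$ such that $a_i\ge a$ for all $i$, and such
  that, for infinitely many $i$, the set $\Phi_i$ contains a
  $d$-dimensional subvariety $W$ with $\mld(W)=a$.

  The set
  \[
    V_i\coloneqq\{x\in X_i : \mld(x)\le a+d\}
  \]
  is closed. By \eqref{eq:mld}, a $d$-dimensional subvariety $W$ lies
  in $V_i$ if and only if $\mld(W)\le a$. Every log discrepancy of
  $(X_{i+1},\Delta_{i+1})$ with center in $\Phi_i^+$ exceeds $a$. Hence
  $V_{i+1}\cap\Phi_i^+$ has dimension less than $d$.

  For an algebraic set $V$, let $b(V)$ be the dimension of the subspace
  of the Borel--Moore homology group $H_{2d}(V,\Q)$ spanned by
  algebraic cycles. Restriction to an open subset is surjective on
  these subspaces, and it is injective if the complement has dimension
  less than $d$. Thus
  \[
    b(V_{i+1})=b(V_{i+1}\setminus\Phi_i^+)
    =b(V_i\setminus\Phi_i)\le b(V_i).
  \]
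  A $d$-dimensional subvariety of $V_i\cap\Phi_i$ has a nonzero class
  in the projective set $V_i$, and this class restricts to zero. So the
  inequality is strict infinitely often, which is absurd.
\end{proof}

\begin{lemma}
  \label{lem:cartier}
  Let $D$ be a $\Q$-Cartier $\Q$-divisor on a klt variety $Z$. If
  $\ord_E(D)\in\Z$ for every prime divisor $E$ with center on $Z$, then
  $D$ is Cartier.
\end{lemma}

\begin{proof}
  Let $p\colon W\to Z$ be a resolution. Every point of $Z$ has a
  contractible analytic neighborhood $U$ on which a multiple of $D$ is
  principal. By Takayama's theorem \cite{Tak}, the manifold $p^{-1}(U)$
  is simply connected. The divisor $p^*D$ is integral and defines a
  torsion line bundle on $p^{-1}(U)$. This line bundle is therefore
  trivial, and $D|_U$ is principal.
\end{proof}

\begin{lemma}
  \label{lem:base}
  Let $(X,\Delta)$ be a projective klt pair, and let
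  $\C\subseteq F\subseteq\C(X)$ be a subfield which is algebraically
  closed in $\C(X)$. There is a projective klt pair $(Y_0,\Gamma_0)$
  with function field $F$ such that
  \[
    A_{X,\Delta}(v)\ge A_{Y_0,\Gamma_0}(v|_F)
  \]
  for every divisorial valuation $v$ of $\C(X)$.
\end{lemma}

\begin{proof}
  Take a log resolution of $(X,\Delta)$ which maps to a projective
  model of $F$, and apply the toroidalization theorem
  \cite[Theorem~2.1]{AK}. We obtain a toroidal morphism
  $\varphi\colon(W,\Sigma_W)\to(Y_0,\Sigma)$ of smooth projective
  varieties with reduced simple normal crossing divisors. Here $W$ is a
  resolution of $X$, and $\Sigma_W$ contains $\varphi^{-1}(\Sigma)$ as
  well as every prime divisor $E\subseteq W$ with $A_{X,\Delta}(E)<1$.
  Since $(X,\Delta)$ is klt, there is a rational $0<\delta<1$ such that
  \[
    A_{X,\Delta}(v)\ge A_{W,\Sigma_W}(v)+\delta\, v(\varphi^*\Sigma)
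    \quad\text{for all $v$.}
  \]
  We claim that $A_{W,\Sigma_W}(v)\ge A_{Y_0,\Sigma}(v|_F)$. The lemma
  then holds with $\Gamma_0\coloneqq(1-\delta)\Sigma$.

  We may assume that $v=\ord_{E'}$ and $v|_F=e\ord_E$ with $e>0$. As
  $\varphi$ is toroidal, a generator of $K_W+\Sigma_W$ at the center of
  $v$ can be written as $\varphi^*\eta\wedge\eta'$, where $\eta$
  generates $K_{Y_0}+\Sigma$ and $\eta'$ is a logarithmic form. Viewed
  as a form with a logarithmic pole along $E$, the form $\eta$ vanishes
  to order $A_{Y_0,\Sigma}(E)$. Pullbacks and products of logarithmic
  forms are logarithmic. Hence $\varphi^*\eta\wedge\eta'$, viewed in the
  same way along $E'$, vanishes to order at least $eA_{Y_0,\Sigma}(E)$.
  This proves the claim.
\end{proof}

The restriction on the complexity comes from the following proposition.
Bounds of this kind go back to Kawamata and Shokurov
\cite{Kaw92,Sho96}; see also \cite[Lemma~2.11 and
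Corollary~2.12]{HLZ}. We prove the version that we need, in which $Y$
is not complete and is not assumed to come from a Mori program.

\begin{prop}
  \label{prop:three}
  Let $(Y_0,\Gamma_0)$ be a projective klt pair of dimension at most
  three. There is an integer $I_0>0$ with the following property. Let
  $Y$ be a normal $\Q$-factorial quasi-projective variety with the same
  function field such that $A_Y(E)\ge A_{Y_0,\Gamma_0}(E)$ for all
  prime divisors $E$ with center on $Y$. Then $I_0D$ is Cartier for
  every Weil divisor $D$ on $Y$.
\end{prop}

\begin{proof}
  Let $0<\eps\le1$ be a lower bound for the log discrepancies of
  $(Y_0,\Gamma_0)$. Choose a projective log resolution $Y_1$ on which
  the divisors of log discrepancy less than $1$ are disjoint. Every
  divisor $E$ which is exceptional over $Y_1$ then satisfies
  $A_{Y_0,\Gamma_0}(E)\ge1+\eps$ (see \cite[2.31 and 2.36]{KM}). Let
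  $\rho$ be the Picard number of $Y_1$.

  \emph{Step 1. At most $\rho$ exceptional divisors $E$ over $Y$ have
    $A_Y(E)<1+\eps$.} These divisors, and also all prime divisors of
  $Y$, appear on $Y_1$. Suppose that a linear combination $D$ of these
  exceptional divisors is numerically trivial on $Y_1$. Take a
  projective resolution $W\to Y$ which extracts the components of $D$
  and maps to $Y_1$. The pullback of $D$ to $W$ is numerically trivial
  and exceptional over $Y$. It vanishes by the negativity lemma, so
  $D=0$.

  \emph{Step 2. A terminal model has bounded index.} Let
  $\pi\colon Y'\to Y$ be a projective birational morphism from a
  $\Q$-factorial terminal variety which extracts exactly the
  exceptional divisors $E_1,\dots,E_k$ with
  $a_j\coloneqq A_Y(E_j)\le1$ (see \cite[Corollary~1.4.3]{BCHM}). Then
  $k\le\rho$, $a_j\ge\eps$, and
  \begin{equation}
    \label{eq:crepant}
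    K_{Y'}+\sum_{j=1}^k(1-a_j)E_j=\pi^*K_Y.
  \end{equation}
  In particular, $A_Y\le A_{Y'}$. By Mori's classification \cite{Mori},
  a terminal threefold point of index $m\ge5$ has the analytic form
  \[
    \{xy=g(z^m,u)\}\big/\tfrac1m(a,-a,1,0),\qquad \gcd(a,m)=1.
  \]
  For $0<j<m$, consider the monomial valuation in $x,z,u$ whose weights
  are the fractional part of $ja/m$, then $j/m$, and $1$. It defines a
  divisor over this point with log discrepancy $1+j/m$. By Step~1, we
  get $m\le(\rho+1)/\eps$. At a terminal threefold point of index $m$,
  the $m$-th multiple of every $\Q$-Cartier Weil divisor is Cartier
  \cite[Section~5]{Kaw88}. In lower dimension, $Y'$ is smooth. So there
  is an integer $I'$, depending only on $\rho$ and $\eps$, such that
  $I'D'$ is Cartier for all Weil divisors $D'$ on $Y'$.

  \emph{Step 3. Descent to $Y$.} Let $\widetilde E_j$ be the minimal
  resolution of the normalization of $E_j$. It is covered by complete
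  curves $C$ which are contracted in $Y$ and satisfy
  $K_{\widetilde E_j}\cdot C\ge-3$. Indeed, this is clear if $E_j$ is a
  curve. If the surface $E_j$ maps onto a curve, we use the components
  of general fibers. If it maps to a point, we use lines if
  $\widetilde E_j\cong\Pd^2$, the fibers of a ruling if there is one,
  and hyperplane sections otherwise. Let $C_j\subseteq E_j$ be the
  image of a general member. Then $E_i\cdot C_j\ge0$ for $i\ne j$. By
  subadjunction and the minimality of the resolution, the pullback of
  $K_{Y'}+E_j$ to $\widetilde E_j$ is the sum of $K_{\widetilde E_j}$
  and an effective $\Q$-divisor. With \eqref{eq:crepant} we obtain
  \[
    a_jE_j\cdot C_j\ge(K_{Y'}+E_j)\cdot C_j\ge-3.
  \]

  Consider the integer matrix $Q$ with entries
  $Q_{ji}\coloneqq-I'E_i\cdot C_j$. As $Y$ is $\Q$-factorial, there is
  an effective divisor $\sum_i t_iE_i$ whose negative is $\pi$-ample.
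  Intersecting it with $C_j$ gives
  \[
    Q_{jj}t_j>\sum_{i\ne j}|Q_{ji}|\,t_i .
  \]
  Hence all $t_j$ are positive, and $Q$ is conjugate to a strictly
  diagonally dominant matrix with diagonal entries in $(0,3I'/\eps]$.
  Gershgorin's theorem yields
  \[
    0<|\det Q|\le(6I'/\eps)^{\rho}.
  \]
  For a Weil divisor $D$ on $Y$, write $\pi^*D=D'+\sum_i c_iE_i$, where
  $D'$ is the strict transform. Then $\sum_iQ_{ji}c_i=I'D'\cdot C_j$ is
  an integer for each $j$. So $(\det Q)\,\pi^*D$ is integral and
  $I'(\det Q)\,\pi^*D$ is Cartier. We conclude by
  Lemma~\ref{lem:cartier}.
\end{proof}

\section{Group actions of complexity at most three}
\label{sec:eq}

Let $(X,\Delta)$ and $G$ be as in Theorem~\ref{th:term}. Passing to a
finite cover, we assume that the derived group of $G$ is simply
connected. The same is then true for its Levi subgroups, and line
bundles on normal varieties can be linearized for all these groups (see
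\cite{KKLV}). We fix a maximal torus $T\subseteq B$.

An \emph{eigenfunction} is a nonzero $B$-eigenvector in $\C(X)$. The
weights of the eigenfunctions form a lattice $M$. We choose
eigenfunctions $f_1,\dots,f_r$ whose weights are a basis of $M$. This
identifies $M$ and $N\coloneqq\Hom(M,\Z)$ with $\Z^r$, and we denote
the maximum norm on $N_\Q$ by $\|\cdot\|$. With $F\coloneqq\C(X)^B$,
each eigenfunction has a unique expression
$af^u=af_1^{u_1}\cdots f_r^{u_r}$, where $a\in F^*$ and $u\in M$.

Since $B$ is connected, Lemma~\ref{lem:base} applies to $F$ and gives a
pair $(Y_0,\Gamma_0)$ of dimension at most three. We choose a lower
bound $0<\eps\le1$ for its log discrepancies such that, in addition,
\[
  A_{X,\Delta}(v)\ge\eps\,|v(f_j)|
  \quad\text{for all $j$ and all divisorial valuations $v$.}
\]
This is possible because the klt condition survives the addition of a
small multiple of $\pm\dv(f_j)$. A constant is called \emph{uniform} if
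it depends only on the data chosen so far.

We shall use the local structure theorem twice.

\begin{theorem}[{\cite{BLV}, \cite[Section~2]{Knop}}]
  \label{th:lst}
  Let $s$ be a nonzero $B$-eigensection of weight $u$ of a linearized
  line bundle on a normal $G$-variety $V$. Let $P\supseteq B$ be the
  parabolic subgroup whose Levi subgroup $H\supseteq T$ has as roots
  the roots orthogonal to $u$, and let $P^{\rm uni}$ be its unipotent
  radical. Then $V_s\coloneqq\{s\ne0\}$ contains a closed $H$-stable
  subvariety $Z$ such that the action map $P^{\rm uni}\times Z\to V_s$
  is an isomorphism.
\end{theorem}

Let $X'$ be as in Theorem~\ref{th:index}, and let $O\subseteq X'$ be a
closed orbit. A very ample linearized line bundle has a
$B$-eigensection $s$ which does not vanish on $O$.
Theorem~\ref{th:lst} gives $X'_s\cong P^{\rm uni}\times Z$, where $Z$
is an affine $\Q$-factorial klt $H$-variety. The set $O_s$ is the open
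Bruhat cell of the flag variety $O$, and it is a single
$P^{\rm uni}$-orbit. Hence $O\cap Z$ consists of one $H$-fixed point
$z$. The eigenfunctions are the same as the $(B\cap H)$-eigenvectors in
$\C(Z)$.

The group $G$ acts trivially on $\Cl(X')$. Therefore, the locus where a
Weil divisor fails to be Cartier is closed and $G$-stable, and it is
empty unless it contains a closed orbit. Moreover,
$\Cl(X'_s)=\Cl(Z)$. Theorem~\ref{th:index} is thus reduced to the
following statement.

\begin{prop}
  \label{prop:local}
  There is a uniform integer $\ell>0$ such that $\ell D$ is Cartier at
  $z$ for every Weil divisor $D$ on $Z$.
\end{prop}

The proof needs some preparation. Fix $D$, and choose $m>0$ such that
$mD$ and $mK_Z$ are Cartier. We linearize the sheaf $\mathcal O(D)$ on
the smooth locus of $Z$. Replacing $D$ by a linearly equivalent
divisor, we may assume that $D$ is the divisor of a
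$(B\cap H)$-eigensection $t$. As $z$ is fixed and $H$ is reductive,
$\mathcal O(mD)$ has an $H$-eigensection $e$ with $e(z)\ne0$, and so
does $\mathcal O(mK_Z)$. We replace $Z$ by the affine $H$-stable open
set on which these two sections do not vanish. Then $mK_Z\sim0$, and
$g\coloneqq t^m/e$ is an eigenfunction with $\dv(g)=mD$. We write its
weight as $m\chi$ with $\chi\in M_\Q$. The weight of $t$ is a character
of $T$ and that of $e$ is a character of $H$, so
\begin{equation}
  \label{eq:coroot}
  \langle\chi,\alpha^\vee\rangle\in\Z
  \quad\text{for every root $\alpha$ of $H$.}
\end{equation}

Let $R=\bigoplus_{u\in M}R_u\subseteq\C[Z]$ be the algebra of
invariants of the unipotent radical of $B\cap H$. It is normal and
finitely generated, its weights are dominant for $H$, and every
eigenfunction is a quotient of two homogeneous elements of $R$. Hence
$S\coloneqq\Spec R$ has function field $F(f_1,\dots,f_r)$ and carries
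an effective action of the torus $\Td\coloneqq\Hom(M,\C^*)$. We call
$u\in M_\Q$ \emph{regular} if $\langle u,\alpha^\vee\rangle\ne0$ for
every simple root $\alpha$ of $H$ with $\alpha^\vee|_M\ne0$. Let
$S^\circ$ be the union of the open sets $S_h$, where $h\in R$ is
homogeneous of regular weight.

\begin{lemma}
  \label{lem:S}
  The variety $S^\circ$ is $\Q$-factorial, one has $mK_{S^\circ}\sim0$,
  and the divisor $\frac1m\dv(g)$ is integral on $S^\circ$. Every
  divisorial valuation $v$ with center on $S^\circ$ satisfies
  \begin{equation}
    \label{eq:est}
    A_{S^\circ}(v)\ge\eps\,|v(f_j)|\quad(1\le j\le r)
    \qquad\text{and}\qquad
    A_{S^\circ}(v)\ge A_{Y_0,\Gamma_0}(v|_F).
  \end{equation}
\end{lemma}

\begin{proof}
  Let $h\ne0$ be homogeneous of regular weight, and apply
  Theorem~\ref{th:lst} to the $H$-variety $Z$ and to $h$. The resulting
  parabolic subgroup $P'\subseteq H$ does not depend on $h$, because
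  the simple roots of its Levi subgroup $H'$ are those orthogonal to
  $M$. We get $Z_h\cong P'^{\,\rm uni}\times Z'$. All highest weights
  of the $H'$-module $\C[Z']$ lie in $M$, so the derived group of $H'$
  acts trivially on $Z'$. It follows that $Z'\cong S_h$.

  Thus $Z\to S$ is a Zariski locally trivial $P'^{\,\rm uni}$-torsor
  over $S^\circ$. Its relative canonical bundle is trivial, and it
  induces an isomorphism of divisor class groups. This gives the first
  three assertions. Moreover, the product of $S_h$ with an affine space
  is open in $X'$. So $v$ extends to a divisorial valuation $\tilde v$
  of $\C(X)$ with
  $A_{S^\circ}(v)=A_{X'}(\tilde v)\ge A_{X,\Delta}(\tilde v)$, and
  \eqref{eq:est} follows.
\end{proof}

Next we recall the standard computation of log discrepancies for torus
actions (compare \cite{LS}). Given a divisorial or trivial valuation
$w$ of $F$ and a vector $\xi\in N_\Q$, define
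\[
  v_{w,\xi}\Bigl(\sum_u a_uf^u\Bigr)\coloneqq
  \min_{a_u\ne0}\bigl(w(a_u)+\langle u,\xi\rangle\bigr).
\]
This is a $\Td$-invariant valuation of $\C(S)$, which is divisorial or
trivial. Choose a nonzero rational form $\eta$ of top degree on $Y_0$,
and let $\Theta$ be the divisor of
$\eta\wedge d\log f_1\wedge\dots\wedge d\log f_r$ on $S^\circ$. If
$v=v_{w,\xi}$ has a center on $S^\circ$, and $w$ has a center on a
$\Q$-factorial model $Y$ of $F$, then
\begin{equation}
  \label{eq:form}
  A_{S^\circ}(v)+v(\Theta)=A_Y(w)+w(\dv_Y\eta).
\end{equation}
Indeed, neither side depends on the birational model used. We may
therefore replace $Y$ by a smooth model on which the center of $w$ has
codimension at most one, and $S^\circ$ by $Y\times(\Pd^1)^r$. There $v$
is monomial, and the formula is immediate.

By Lemma~\ref{lem:S}, we have $-m\Theta=\dv(g')$ for a rational
function $g'$. Since its divisor is invariant, $g'$ is an
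eigenfunction. We write its weight as $m\kappa$ with $\kappa\in M_\Q$.
For valuations with center on $S^\circ$, formula \eqref{eq:form} gives
\begin{equation}
  \label{eq:kappa}
  A_{S^\circ}(v_{w,\xi'})-A_{S^\circ}(v_{w,\xi})
  =\langle\kappa,\xi'-\xi\rangle,
  \qquad
  A_{S^\circ}(v_{0,\xi})=\langle\kappa,\xi\rangle .
\end{equation}

We now use the GIT fan of $S$ (see \cite[Section~3.1.2]{ADHL}). Its
cones may contain lines, and its support is the full-dimensional convex
cone $\omega\subseteq M_\Q$ spanned by the weights of $R$. For a cone
$\tau$ of this fan and any $u\in M$ in the relative interior of $\tau$,
the semistable locus and its quotient are
\[
  S(\tau)\coloneqq\bigcup_{k>0}\ \bigcup_{h\in R_{ku}}S_h,
  \qquad
  Y_\tau\coloneqq\Proj\bigoplus_{k\ge0}R_{ku}.
\]
All $Y_\tau$ are projective over $\Spec R_0$. One has
$S(\sigma)\subseteq S(\tau)$ if and only if $\tau$ is a face of
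$\sigma$, and then there is a projective surjection
$Y_\sigma\to Y_\tau$. If $\sigma$ is a maximal cone, then $\Td$ acts on
$S(\sigma)$ with finite stabilizers, and
$\pi\colon S(\sigma)\to Y_\sigma$ is a geometric quotient. In this case
$\C(Y_\sigma)=F$. Moreover, $S(\sigma)\subseteq S^\circ$, because the
interior points of $\omega$ are regular by dominance.

If two $\Q$-valued valuations $v,v'$ of $\C(S)$ agree on $F$, then
$v'(h)-v(h)$ depends only on the weight of the eigenfunction $h$. This
defines a vector $v'-v\in N_\Q$. We have the following rule:
\begin{equation}
  \label{eq:sign}
  \begin{gathered}
    \text{if $v$ has a center on $S(\tau)$ and $v'$ has a center on $S$,}\\
    \text{then $v'-v$ is nonnegative on $\tau$.}
  \end{gathered}
\end{equation}
To see this, take $u$ as above. There is an $h\in R_{ku}$ with
$v(h)=0$, whereas $v'(h)\ge0$.

Let $\sigma$ be a maximal cone. The invariant prime divisors of
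$S(\sigma)$ are the preimages of the prime divisors of $Y_\sigma$. A
multiple of such a divisor is locally defined by an eigenfunction. As
the stabilizers are finite, a further multiple is locally defined by an
invariant function. So $Y_\sigma$ is $\Q$-factorial, and for each
invariant $\Q$-divisor $D'$ on $S^\circ$ there is a unique $\Q$-divisor
$D'_\sigma$ on $Y_\sigma$ with $D'|_{S(\sigma)}=\pi^*D'_\sigma$.

\begin{lemma}
  \label{lem:quot}
  Let $\sigma$ be a maximal cone.
  \begin{enumerate}
  \item Every divisorial or trivial valuation $w$ with center on
    $Y_\sigma$ has an extension $w_\sigma=v_{w,\xi}$ with center on
    $S(\sigma)$. It satisfies $w_\sigma(D')=w(D'_\sigma)$ for all
    invariant $\Q$-divisors $D'$.
  \item One has $\Theta_\sigma=\dv_{Y_\sigma}\eta+\Gamma_\sigma$ with
    $\Gamma_\sigma\ge0$, and
    $A_{S^\circ}(w_\sigma)=A_{Y_\sigma,\Gamma_\sigma}(w)$. The pair
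    $(Y_\sigma,\Gamma_\sigma)$ is klt.
  \item There is a uniform integer $I>0$ such that $ID'_\sigma$ is
    Cartier for every invariant Weil divisor $D'$ on $S^\circ$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The map $h\mapsto w((\dv h)_\sigma)$ is a homomorphism on the group
  of eigenfunctions which extends $w$. Hence it is given by some
  $v_{w,\xi}$. This valuation is nonnegative on the coordinate ring of
  the preimage of an affine neighborhood of the center of $w$. This
  proves (1).

  For a prime divisor $E\subseteq Y_\sigma$, write $\pi^*E=m_EE'$ with
  $E'$ prime. The valuation $\frac1{m_E}\ord_{E'}$ extends $\ord_E$ and
  has log discrepancy $1/m_E$. By \eqref{eq:form}, the coefficient of
  $E$ in $\Gamma_\sigma$ is $1-1/m_E\ge0$. The formula in (2) follows
  from \eqref{eq:form} applied to $w_\sigma$. Now \eqref{eq:est} gives
  $m_E\le1/\eps$ and
  \[
    A_{Y_\sigma}(w)\ge A_{Y_\sigma,\Gamma_\sigma}(w)
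    \ge A_{Y_0,\Gamma_0}(w).
  \]
  So the pair is klt, and Proposition~\ref{prop:three} applies to
  $Y_\sigma$. We obtain (3) with
  $I\coloneqq I_0\cdot\lfloor1/\eps\rfloor!$.
\end{proof}

The next proposition is the main point of the proof.

\begin{prop}
  \label{prop:walls}
  There is a uniform constant $C_0$ such that every facet $\tau$ of a
  maximal cone $\sigma$ has a normal vector $n\in N\setminus\{0\}$ with
  \[
    \|n\|\le C_0\qquad\text{and}\qquad\langle\chi,n\rangle\in\Z.
  \]
\end{prop}

\begin{proof}
  Let $n_0\in N$ be the primitive normal vector of $\tau$ which is
  nonnegative on $\sigma$. There are three cases.

  \emph{Case 1. The cone $\tau$ is a facet of a second maximal cone
    $\sigma'$.} Exchanging $\sigma$ and $\sigma'$ if necessary, we may
  assume that $\langle\kappa,n_0\rangle\ge0$. Choose an orbit in
  $S(\sigma')\setminus S(\sigma)$, and let $y\in Y_{\sigma'}$ be its
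  image. This orbit is not dense, so $\dim Y_{\sigma'}>0$. By
  Theorem~\ref{th:lsc} in dimension at most three, there is a valuation
  $w=\ord_E$ with center $y$ and
  $A_{Y_{\sigma'},\Gamma_{\sigma'}}(w)\le3$. It has a center on
  $\Spec R_0$, and hence also on $Y_\sigma$.

  Put $\xi\coloneqq w_{\sigma'}-w_\sigma$. The center of $w_{\sigma'}$
  on $S(\sigma')$ is the chosen orbit, whereas $w_\sigma$ has a center
  on $S(\sigma)$. Therefore $\xi\ne0$. By \eqref{eq:sign}, the vector
  $\xi$ is nonnegative on $\sigma$ and nonpositive on $\sigma'$, so it
  is a positive multiple of $n_0$. From \eqref{eq:kappa} and
  Lemma~\ref{lem:quot}(2) we get
  \[
    A_{S^\circ}(w_\sigma)\le A_{S^\circ}(w_{\sigma'})\le3,
  \]
  and \eqref{eq:est} gives $\|\xi\|\le6/\eps$. By
  Lemma~\ref{lem:quot}, both valuations take values in $\frac1I\Z$ on
  the Weil divisors $\dv(f_j)$ and $\frac1m\dv(g)$. This means that
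  $I\xi\in N$ and $\langle\chi,I\xi\rangle\in\Z$. We take
  $n\coloneqq I\xi$.

  \emph{Case 2. There is a simple root $\alpha$ of $H$ such that
    $\alpha^\vee$ vanishes on $\tau$, but not on $M$.} We take
  $n\coloneqq\alpha^\vee|_M$ and use \eqref{eq:coroot}. Only the
  finitely many coroots of $G$ can occur.

  \emph{Case 3. Neither of the previous cases holds.} Then $\tau$ lies
  in the boundary of $\omega$, and the points of its relative interior
  are regular. The valuation $v_{0,n_0}$ is nonnegative on $R$ and
  vanishes on all nonzero homogeneous elements with weight in $\tau$.
  So it has a center on $S^\circ$. By \eqref{eq:est} and
  \eqref{eq:kappa},
  \begin{equation}
    \label{eq:boundary}
    \langle\kappa,n_0\rangle=A_{S^\circ}(v_{0,n_0})\ge\eps\|n_0\|.
  \end{equation}

  Suppose first that $Y_\sigma\to Y_\tau$ is finite. The center of
  $v_{0,n_0}$ on $S$ is the spectrum of
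  $\bigoplus_{\langle u,n_0\rangle=0}R_u$. Its dimension is at least
  $\dim Y_\tau+r-1=\dim S-1$, so it is a prime divisor $E$. As $n_0$ is
  primitive, we have $v_{0,n_0}=\ord_E$. Hence $\|n_0\|\le1/\eps$, and
  $\langle\chi,n_0\rangle=\frac1m\ord_E(g)$ is an integer. We take
  $n\coloneqq n_0$.

  Suppose now that $Y_\sigma\to Y_\tau$ contracts a curve. For any
  contracted curve $C$, define $\xi_C\in N_\Q$ by
  \[
    \langle u,\xi_C\rangle\coloneqq(\dv h)_\sigma\cdot C,
  \]
  where $h$ is an eigenfunction of weight $u$. This does not depend on
  $h$, because $C$ is complete. The $\Q$-divisor $(\dv h)_\sigma$ is
  ample if $u$ is interior to $\sigma$, and its class is pulled back
  from $Y_\tau$ if $u$ is in the relative interior of $\tau$. Thus
  $\xi_C$ is a positive multiple of $n_0$. By Lemma~\ref{lem:quot}(2)
  and \eqref{eq:boundary},
  \[
    -(K_{Y_\sigma}+\Gamma_\sigma)\cdot C
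    =\langle\kappa,\xi_C\rangle\ge\eps\|\xi_C\|>0.
  \]
  By the bound on the length of extremal rays
  \cite[Theorem~3.25]{KM}, we can choose $C$ such that the left-hand
  side is at most $2\dim Y_\sigma\le6$. Then $\|\xi_C\|\le6/\eps$.
  Lemma~\ref{lem:quot}(3), applied to $\dv(f_j)$ and $\frac1m\dv(g)$,
  shows that $I\xi_C\in N$ and $\langle\chi,I\xi_C\rangle\in\Z$. We take
  $n\coloneqq I\xi_C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local} and
    Theorem~\ref{th:index}]
  Only finitely many sublattices of $N$ are generated by vectors of
  norm at most $C_0$. Let $J$ be a common multiple of the indices of
  these sublattices in their saturations. It is a uniform constant. Fix
  a maximal cone $\sigma$.

  Let $v=\ord_E$ have a center on $Z$. Its restriction to $\C(S)$ has a
  center on $S$. The valuation $w\coloneqq v|_F$ is integer-valued and
  has a center on $\Spec R_0$, hence on $Y_\sigma$. By
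  Lemma~\ref{lem:quot}, the numbers $w_\sigma(f_j)$ and
  $\frac1m w_\sigma(g)$ lie in $\frac1I\Z$. In particular, the vector
  $\xi\coloneqq v|_{\C(S)}-w_\sigma$ lies in $\frac1IN$. By
  \eqref{eq:sign}, it belongs to the dual cone of $\sigma$, and so to
  the linear span of the normal vectors of the facets of $\sigma$.
  Therefore $IJ\xi$ is an integral linear combination of the vectors
  provided by Proposition~\ref{prop:walls}. It follows that
  $IJ\langle\chi,\xi\rangle\in\Z$ and that
  \[
    v(D)=\frac{v(g)}{m}=\frac{w_\sigma(g)}{m}+\langle\chi,\xi\rangle
    \in\frac1{IJ}\Z.
  \]
  By Lemma~\ref{lem:cartier}, the divisor $IJD$ is Cartier on $Z$. We
  take $\ell\coloneqq IJ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:term}]
  Consider a sequence of flips
  $(X,\Delta)=(X_0,\Delta_0)\dashrightarrow(X_1,\Delta_1)
  \dashrightarrow\cdots$. Let $X_i'\to X_i$ be a small projective
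  $\Q$-factorialization (see \cite[Corollary~1.4.3]{BCHM}), and let
  $\Delta_i'$ be the transform of $\Delta_i$. Since $X_i'$ is
  isomorphic to $X$ in codimension one, it is the $\Proj$ of the
  section ring of a Weil divisor on $X$. This divisor can be linearized
  on the smooth locus of $X$. Hence $G$ acts on $X_i'$, and
  $X\dashrightarrow X_i'$ is equivariant. Moreover,
  \[
    A_{X_i'}\ge A_{X_i',\Delta_i'}=A_{X_i,\Delta_i}\ge A_{X,\Delta}.
  \]
  Choose $k>0$ such that $k\Delta$ is integral. By
  Theorem~\ref{th:index}, the divisor $\ell k(K_{X_i'}+\Delta_i')$ is
  Cartier for every $i$. So all log discrepancies of all
  $(X_i,\Delta_i)$ lie in $\frac1{\ell k}\Z$, and the sequence is
  finite by Proposition~\ref{prop:sho}.

  If $X$ is $\Q$-factorial, a run of the Mori program contains only
  finitely many divisorial contractions, because each of them lowers
  the Picard number. Each is defined by a linearizable line bundle, so
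  it is equivariant and preserves the complexity. The first assertion
  therefore applies after the last of them.
\end{proof}

\begin{remark}
  The bound on the complexity is essential only for
  Proposition~\ref{prop:three}. For an action of complexity $c$, the
  proof of Proposition~\ref{prop:walls} goes through with the constants
  $3$ and $6$ replaced by $c$ and $2c$, using Theorem~\ref{th:lsc} in
  dimension $c$. So the statement of Proposition~\ref{prop:three} in
  dimension $c$ would imply Theorems~\ref{th:term} and~\ref{th:index}
  for varieties of complexity $c$ and of any dimension. We have not
  been able to prove that statement for $c\ge4$.
\end{remark}

\end{document}
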